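\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{\bf Tamed complex structures and Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ov}{\overline}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We prove that a compact complex manifold tamed by a symplectic form has the Hodge theory of a K\"ahler manifold if and only if $h^{2,0}=h^{0,2}$. This covers all generalized K\"ahler manifolds of symplectic type, and it implies that a tamed limit of K\"ahler manifolds is K\"ahler.
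\end{abstract}

\tableofcontents

\section{Introduction}

The work of N.~Hitchin \cite{Hi} and M.~Gualtieri \cite{Gu} placed symplectic and complex structures inside a single geometry. M.~Crainic \cite{Cr} showed that a non-degenerate generalized complex structure amounts to a symplectic form together with a suitable tensor commuting with it. Another way in which a symplectic form can be tied to a complex structure is by \emph{taming} it. This is what happens on a generalized K\"ahler manifold as soon as one of its two generalized complex structures is non-degenerate. Streets and Tian \cite{ST} asked whether a compact complex manifold which is tamed by a symplectic form must be K\"ahler. The answer is yes for surfaces \cite{LZ,ST}, for manifolds bimeromorphic to K\"ahler ones \cite{Ch1}, for nilmanifolds \cite{EFV} and for several other special families (see also \cite{OA} for almost complex four-manifolds). Outside such families, as far as we know, even the $\partial\db$-lemma was open, including in the generalized K\"ahler case.

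In this paper we show that, in every dimension, taming together with the single equality $h^{2,0}=h^{0,2}$ forces the $\partial\db$-lemma, the hard Lefschetz theorem and the Hodge--Riemann relations (Theorem \ref{main}). The equality is clearly necessary. We prove that it holds whenever $h^{0,2}=0$, and for both complex structures of every compact generalized K\"ahler manifold of symplectic type (Theorem \ref{gk}). We then deduce that a tamed complex manifold which is a limit of K\"ahler manifolds is itself K\"ahler (Theorem \ref{limit}). Hence the question of Streets and Tian has a positive answer on every connected family of tamed structures which has one K\"ahler member.

The guiding principle comes from generalized complex geometry: one should regard forms as spinors and forget their degree. A taming form then produces a polarized Hodge structure on the \emph{total} cohomology. The degree comes back as an operator, and its commutator with the symplectic class gives two matrix equations whose only solutions are representations of $\mathfrak{sl}_2$. Section \ref{sec2} uses no spinors. There we state the main theorem and derive its consequences for generalized K\"ahler manifolds and for deformations. The proof is in Section \ref{sec3}, which ends with some remarks.

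The Hodge structure on the total cohomology, and with it the degeneration of the Fr\"olicher spectral sequence, come from Cavalcanti's Hodge theory of SKT manifolds \cite{Ca2}. That theory extends Gualtieri's Hodge decomposition \cite{GuH}, which is also the source of Proposition \ref{swap}. We include proofs of these facts in the form we need. Our step from this Hodge structure to $\mathfrak{sl}_2$ is an elementary instance of the theory of nilpotent orbits of Schmid and Cattani--Kaplan--Schmid \cite{Sc,CKS}. The estimate in the proof of Theorem \ref{limit} follows Chiose \cite{Ch2} and Popovici \cite{Po}. We do not settle the question of Streets and Tian in general, and Remark \ref{open} says what is left.

\section{Tamed complex structures}
\label{sec2}

\subsection{Tamed complex structures}

Throughout, $M$ is a compact connected manifold of dimension $2n\geq 4$, and $H^k=H^k(M,\C)$.

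\begin{definition}
A symplectic form $\omega$ \textbf{tames} a complex structure $I$ on $M$ if $\omega(X,IX)>0$ for all non-zero tangent vectors $X$. We say that $I$ is \textbf{tamed} (or Hermitian symplectic) if such an $\omega$ exists.
\end{definition}

The inequality says that the component $\theta=\omega^{1,1}$ is positive. All the forms on the segment from $\omega$ to $\theta$ are then non-degenerate on every complex subspace. Hence $\omega^p$ is a positive volume form on every complex $p$-plane. Note also that $d\omega=0$ implies $\partial\db\theta=0$ and $\db\omega^{0,2}=0$.

We denote by $h^{p,q}$ the dimension of the Dolbeault group $H^{p,q}_{\db}$. Let $F^pH^k$ be the space of classes represented by closed forms in $\bigoplus_{r\geq p}\Omega^{r,k-r}$, and put
\[ H^{p,q}=F^pH^{p+q}\cap\ov{F^qH^{p+q}}. \]
Let $L$ be the multiplication by $[\omega]$. When $\omega$ is a K\"ahler form, the following hold.
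\begin{enumerate}
\item[(K1)] The Fr\"olicher spectral sequence degenerates: $b_k=\sum_{p+q=k}h^{p,q}$.
\item[(K2)] The map $L^{n-k}:H^k\to H^{2n-k}$ is an isomorphism for all $k\leq n$.
\item[(K3)] $H^k=\bigoplus_{p+q=k}H^{p,q}$ for all $k$, and $[\omega]\in H^{1,1}$. If $a\in H^{p,q}$ is non-zero, $k=p+q\leq n$ and $L^{n-k+1}a=0$, then
\begin{equation}\label{HR}
i^{p-q}(-1)^{k(k-1)/2}\int_M a\wedge\bar a\wedge\omega^{n-k}>0 .
\end{equation}
\end{enumerate}
By \cite[5.21]{DGMS}, the $\partial\db$-lemma is equivalent to (K1) together with the decomposition in (K3). It implies that $h^{p,q}=h^{q,p}$ and that $M$ is formal \cite{DGMS}.

\begin{theorem}\label{main}
Let $\omega$ be a symplectic form taming the complex structure $I$ on $M$. Then (K1) holds, so that holomorphic forms are closed, and the antilinear map
\begin{equation}\label{conj}
H^{2,0}_{\db}\longrightarrow H^{0,2}_{\db},\qquad \Omega\mapsto[\ov\Omega]
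\end{equation}
is injective. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $h^{2,0}=h^{0,2}$.
\item[(ii)] For some holomorphic 2-form $\Omega$, the $(0,2)$-part of the taming form $\omega-\Omega-\ov\Omega$ is $\db$-exact.
\item[(iii)] For some holomorphic 2-form $\Omega$, the taming form $\omega-\Omega-\ov\Omega$ satisfies (K2) and (K3).
\item[(iv)] $(M,I)$ satisfies the $\partial\db$-lemma.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec3}. The injectivity of (\ref{conj}) gives $h^{2,0}\leq h^{0,2}$, hence:

\begin{corollary}
If $h^{0,2}=0$, then every taming symplectic form satisfies (K1)--(K3). If one such form exists, the $\partial\db$-lemma holds and $M$ is formal.
\end{corollary}

For instance, this applies to all tamed threefolds with trivial canonical bundle and $b_1=0$. Indeed, Serre duality and (K1) give $h^{0,2}=h^{0,1}\leq b_1$.

\subsection{The generalized K\"ahler case}

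A generalized K\"ahler structure is a pair of commuting generalized complex structures $\mathcal{J}_1,\mathcal{J}_2$ such that $\langle-\mathcal{J}_1\mathcal{J}_2\,\cdot,\cdot\rangle$ is positive definite. It induces two complex structures $I_+$ and $I_-$ on $M$ \cite{Gu}. It is of \textbf{symplectic type} if $\mathcal{J}_1$ is non-degenerate, that is, if $\mathcal{J}_1$ comes from a Hitchin pair $(\omega,a)$ in the sense of \cite{Cr}. A gauge transformation then removes $a$. With suitable choices of signs, what remains is the following (see \cite{EFG}), which is all that we use.

\begin{definition}
A \textbf{generalized K\"ahler structure of symplectic type} consists of a symplectic form $\omega$ and two complex structures $I_\pm$, both tamed by $\omega$, such that
\begin{equation}\label{adj}
\omega(I_+X,Y)=-\omega(X,I_-Y).
\end{equation}
\end{definition}

The K\"ahler case is $I_+=I_-$. In general $\omega$ has type $(1,1)$ for neither structure. Formality is known in this setting \cite{Ca1}. The next theorem concerns the Hodge theory of the complex structures themselves.

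\begin{theorem}\label{gk}
On a compact generalized K\"ahler manifold of symplectic type, both $I_+$ and $I_-$ satisfy the equivalent conditions of Theorem \ref{main}, and they have the same Hodge numbers.
\end{theorem}

We need the following fact, which is proved in Subsection \ref{two}.

\begin{proposition}\label{swap}
On such a manifold, $h^{p,q}(I_+)=h^{q,p}(I_-)$ for all $p$ and $q$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{gk}]
The proposition and the injectivity of (\ref{conj}) give
\[ h^{2,0}(I_+)\leq h^{0,2}(I_+)=h^{2,0}(I_-)\leq h^{0,2}(I_-)=h^{2,0}(I_+). \]
So (i) holds for both structures. Then $h^{q,p}(I_-)=h^{p,q}(I_-)$ by (iv), which gives the last assertion.
\end{proof}

\subsection{Deformations}

Next, we use Theorem \ref{main} to produce K\"ahler metrics. We call a complex structure K\"ahler if it admits a K\"ahler metric.

\begin{theorem}\label{limit}
Let $(I_t)$ be a smooth family of complex structures on $M$. If $I_0$ is tamed, and $I_t$ is K\"ahler for a sequence of values of $t$ converging to $0$, then $I_0$ is K\"ahler. Consequently, in a connected family of tamed complex structures, either all members are K\"ahler or none is.
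\end{theorem}

In particular, if a generalized K\"ahler structure of symplectic type can be deformed to a K\"ahler structure through structures of symplectic type, then both $I_+$ and $I_-$ are K\"ahler.

Besides Yau's solution of the Calabi conjecture \cite{Ya}, the proof uses the following results on compact complex manifolds.
\begin{enumerate}
\item[(a)] In a smooth family, the K\"ahler members form an open set, and $h^{p,q}$ is upper semicontinuous. Where $h^{p,q}$ is constant, the $\db$-harmonic $(p,q)$-forms form a smooth vector bundle \cite{KS}.
\item[(b)] On a K\"ahler manifold, the K\"ahler cone is a connected component of the set of real $(1,1)$-classes $\alpha$ such that $\int_Z\alpha^{\dim Z}>0$ for all irreducible analytic sets $Z$ \cite[Theorem 0.1]{DP}.
\item[(c)] Let $\varphi$ be a smooth real $(1,1)$-form. Assume that $\int\varphi\wedge\gamma^{n-1}\geq0$ for all positive $(1,1)$-forms $\gamma$ with $\partial\db\gamma^{n-1}=0$. Then $\varphi+i\partial\db f\geq 0$ for some real distribution $f$ \cite[Lemme 3.3]{La}.
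\item[(d)] If some closed $(1,1)$-current dominates a positive $(1,1)$-form, then the manifold is bimeromorphic to a K\"ahler manifold \cite[Theorem 3.4]{DP}. If in addition there is a positive $(1,1)$-form $\theta$ with $\partial\db\theta=0$, then the manifold is K\"ahler \cite{Ch1}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{limit}]
The second assertion follows from the first one and (a). We prove the first.

Taming is an open condition, so all the $I_t$ with $t$ near $0$ are tamed and satisfy (K1). Together with semicontinuity, this shows that the Hodge numbers are constant near $0$. Since some of these $I_t$ are K\"ahler, $h^{2,0}=h^{0,2}$ for all $t$ near $0$. By Theorem \ref{main}, $I_0$ satisfies the $\partial\db$-lemma and is tamed by a form $\omega$ whose $(0,2)$-part is $\db$-exact. In particular, $[\omega]$ contains a closed real form $a$ of type $(1,1)$ for $I_0$.

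For $t$ near $0$, the map (\ref{conj}) is bijective and, by (a), depends smoothly on $t$. Hence there are $I_t$-holomorphic 2-forms $\Omega_t$, tending to $0$ as $t\to0$, such that
\[ \omega_t=\omega-\Omega_t-\ov\Omega_t \]
has $\db$-exact $(0,2)$-part with respect to $I_t$. The form $\omega_t$ tames $I_t$, and its class $\alpha_t$ has type $(1,1)$. We denote by $\theta_t$ the $(1,1)$-part of $\omega_t$.

From now on, $t\neq 0$ runs through the values for which $I_t$ is K\"ahler. If $\kappa_0$ is a K\"ahler form for $I_t$ and $s\geq0$, then $\omega_t+s\kappa_0$ tames $I_t$. So its class satisfies the inequalities in (b). This class is K\"ahler for large $s$, hence $\alpha_t$ is a K\"ahler class.

Fix a positive $(1,1)$-form $\gamma$ for $I_0$ with $\partial\db\gamma^{n-1}=0$. By the $\partial\db$-lemma, $\partial\gamma^{n-1}=-\db\eta$ for an $(n,n-2)$-form $\eta$. Thus
\[ \Gamma=\gamma^{n-1}+\eta+\bar\eta \]
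is real and closed. For small $t$, the $(n-1,n-1)$-part of $\Gamma$ with respect to $I_t$ is positive, so it equals $\gamma_t^{n-1}$ for a positive $(1,1)$-form $\gamma_t$. By Yau's theorem, there is a K\"ahler form $\kappa\in\alpha_t$ with
\[ \kappa^n=c\,\theta_t\wedge\gamma_t^{n-1},\qquad c=\int\alpha_t^n\Big/\int\theta_t\wedge\Gamma . \]
Diagonalizing $\kappa$ with respect to $\gamma_t$, we see that $(\tr_\kappa\theta_t)(\tr_{\gamma_t}\kappa)\geq\tr_{\gamma_t}\theta_t$. After dividing all top forms by a fixed volume form, this reads
\[ (\kappa^{n-1}\wedge\theta_t)\,(\kappa\wedge\gamma_t^{n-1})\ \geq\ \frac1n\,\kappa^n\,(\theta_t\wedge\gamma_t^{n-1})\ =\ \frac cn\,(\theta_t\wedge\gamma_t^{n-1})^2 . \]
The Cauchy--Schwarz inequality gives
\[ \int\kappa^{n-1}\wedge\theta_t\cdot\int\kappa\wedge\Gamma\ \geq\ \frac1n\int\alpha_t^n\cdot\int\theta_t\wedge\Gamma . \]
The first integral equals $\int\kappa^{n-1}\wedge\omega_t=\int\alpha_t^n>0$. Since $\Gamma$ is closed, we are left with
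\[ \int\omega_t\wedge\Gamma\ \geq\ \frac1n\int\theta_t\wedge\Gamma . \]
We let $t\to0$ and replace $\omega$ by the cohomologous form $a$. This gives
\[ \int\Big(a-\frac1n\theta_0\Big)\wedge\gamma^{n-1}\geq0 \]
for every $\gamma$ as above. By (c), there is a closed current $a+i\partial\db f\geq\theta_0/n$. Since $\partial\db\theta_0=0$, (d) shows that $I_0$ is K\"ahler.
\end{proof}

\section{Passing to spinors}
\label{sec3}

In this section we prove Theorem \ref{main} and Proposition \ref{swap}. We fix a complex structure $I$ and a symplectic form $\omega$ taming it. We begin with the linear algebra of forms viewed as spinors.

\subsection{Spinors}

For a form $a$ of degree $k$, put $a^t=(-1)^{k(k-1)/2}a$ and $Da=(k-n)a$. We extend both operations linearly to forms of mixed degree. The \textbf{Mukai pairing} gives a Hermitian form $h$ on the bundle $\Lambda^\bullet T^*_\C M$, and a Hermitian form $h_M$ on its sections:
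\[ h(a,b)\,\frac{\omega^n}{n!}=i^n\,(a^t\wedge\bar b)_{\rm top},\qquad h_M(a,b)=i^n\int_M a^t\wedge\bar b . \]
For a complex 1-form $\xi$, vector $Y$ and 2-form $\beta$, we have
\begin{align}
h(\xi\wedge a,b)&=h(a,\bar\xi\wedge b), & h(\iota_Ya,b)&=h(a,\iota_{\bar Y}b), \label{cliff}\\
h(\beta\wedge a,b)&=-h(a,\bar\beta\wedge b), & h(Da,b)&=-h(a,Db), \label{skew}\\
h_M(da,b)&=-h_M(a,db). \label{stokes}
\end{align}
Indeed, for $a$ of degree $k$ one has
\[ (\xi\wedge a)^t=a^t\wedge\xi,\qquad (\iota_Ya)^t=(-1)^{k-1}\iota_Y(a^t),\qquad (da)^t=(-1)^kd(a^t). \]
For the contraction, apply $\iota_Y$ to $a^t\wedge\bar b$ in degree $2n+1$, where it vanishes. For (\ref{stokes}), use Stokes' theorem. The remaining identities are immediate. By (\ref{stokes}), $h_M$ descends to cohomology.

The pure spinor of $\omega$ is $e^{i\omega}$, and $h(e^{i\omega},e^{i\omega})=2^n$. For $Y\in T_\C M$, consider the operator
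\[ c(Y)=\iota_Y+i\,(\iota_Y\omega)\wedge . \]
These operators anticommute with each other, so they define a bundle map
\[ \Phi:\Lambda^\bullet T_\C M\longrightarrow\Lambda^\bullet T^*_\C M,\qquad \Phi(Y_1\wedge\dots\wedge Y_m)=c(Y_1)\cdots c(Y_m)\,e^{i\omega}. \]
On $T_\C M$ we consider the Hermitian form $\langle Z,Y\rangle=2i\,\omega(Z,\bar Y)$. The taming condition says that it is negative definite on $T^{1,0}$ and positive definite on $T^{0,1}$. Hence the orthogonal complement $P$ of $T^{1,0}$ is positive definite, of rank $n$. It consists of the vectors $Y$ for which $\iota_Y\omega$ has type $(1,0)$. We put
\[ U^{r,s}=\Phi(\Lambda^rP\otimes\Lambda^sT^{1,0}),\qquad U^s=\bigoplus_rU^{r,s},\qquad G_q=\bigoplus_{s\leq q}\Lambda^{\bullet,s}T^*M . \]

\begin{lemma}\label{fock}
The bundle $\Lambda^\bullet T^*_\C M$ is the $h$-orthogonal direct sum of the $U^{r,s}$, and $(-1)^sh$ is positive definite on $U^{r,s}$. Moreover,
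\[ U^{\leq q}=e^{i\omega}\wedge G_q,\qquad \ov{U^q}=U^{n-q}. \]
\end{lemma}

\begin{proof}
By (\ref{cliff}), the $h$-adjoint of $c(Y)$ is $\iota_{\bar Y}-i(\iota_{\bar Y}\omega)\wedge$. It annihilates $e^{i\omega}$, and its anticommutator with $c(Z)$ is $\langle Z,Y\rangle$. Hence the images under $\Phi$ of different exterior powers are orthogonal, and
\[ h\big(\Phi(Z_1\wedge\dots\wedge Z_m),\Phi(Y_1\wedge\dots\wedge Y_m)\big)=2^n\det\big(\langle Z_\mu,Y_\nu\rangle\big). \]
So $\Phi$ is an isomorphism, and the first assertion follows.

Next, we have
\begin{equation}\label{gauge}
e^{-i\omega}\,c(Y)\,e^{i\omega}=\iota_Y+2i\,(\iota_Y\omega)\wedge .
\end{equation}
This operator maps $G_q$ into $G_{q+1}$, and it preserves $G_q$ if $Y\in P$. Hence $U^{\leq q}\subset e^{i\omega}\wedge G_q$, and both bundles have the same rank.

Finally, the bilinear pairing $(a^t\wedge b)_{\rm top}$ is invariant under $e^{i\omega}$, and the annihilator of $G_q$ for this pairing is $G_{n-q-1}$. So $b$ is $h$-orthogonal to $U^{\leq q}$ if and only if $\bar b\in U^{\leq n-q-1}$. That is, $\ov{U^{\geq q}}=U^{\leq n-q}$ for all $q$, which gives the last formula.
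\end{proof}

\subsection{Dealing with (K1)}
\label{dealK1}

Let $V=\bigoplus_kH^k$. The classes of the closed sections of $G_q$ form the subspace
\[ \G_q=\bigoplus_kF^{k-q}H^k\subset V . \]

\begin{proposition}\label{total}
There is an $h_M$-orthogonal decomposition $V=\bigoplus_{q=0}^nV^q$ such that $(-1)^qh_M$ is positive definite on $V^q$, and
\[ \ov{V^q}=V^{n-q},\qquad V^{\leq q}=e^{iL}\G_q,\qquad \dim V^q=\sum_ph^{p,q}. \]
In particular, (K1) holds.
\end{proposition}

\begin{proof}
Since $I$ is integrable and $\omega$ is closed, $d$ maps sections of $U^{\leq q}=e^{i\omega}\wedge G_q$ to sections of $U^{\leq q+1}$. By (\ref{stokes}) and orthogonality, it also lowers $q$ by at most one. Hence
\[ d=\delta_-+\delta_0+\delta_+, \]
where the three terms change $q$ by $-1$, $0$ and $1$. The isomorphisms $U^q\cong G_q/G_{q-1}=\Lambda^{\bullet,q}T^*M$ turn $\delta_+$ into $\db$.

We use the inner product for which the $U^q$ are orthogonal and which equals $(-1)^qh_M$ on sections of $U^q$. Then (\ref{stokes}) gives $\delta_+^*=\delta_-$ and $\delta_0^*=-\delta_0$. From $d^2=0$ we get
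\[ \delta_\pm^2=0,\qquad \delta_+\delta_-+\delta_-\delta_++\delta_0^2=0 . \]
Therefore
\begin{equation}\label{lap}
\Delta:=dd^*+d^*d=2(\delta_++\delta_-)^2-2\delta_0^2=4(\delta_+\delta_+^*+\delta_+^*\delta_+)=-4\delta_0^2 .
\end{equation}
The operator $\Delta$ is elliptic, since the symbol of $d$ is exact. So $\ker\Delta\cong V$. By (\ref{lap}), $\Delta$ preserves the sections of each $U^q$, and its kernel there, which we call $V^q$, is isomorphic to $\bigoplus_pH^{p,q}_{\db}$.

Conjugation commutes with $d$. It is antiunitary, because $h(\bar a,\bar b)=(-1)^n\ov{h(a,b)}$ and $\ov{U^q}=U^{n-q}$. Hence $\ov{V^q}=V^{n-q}$.

A harmonic section of $U^{\leq q}$ is the product of $e^{i\omega}$ with a closed section of $G_q$. Conversely, the harmonic projection of a closed section of $U^{\leq q}$ lies in $V^{\leq q}$. This proves that $V^{\leq q}=e^{iL}\G_q$.

Finally, $\sum_kb_k=\sum_{p,q}h^{p,q}$, while $b_k\leq\sum_{p+q=k}h^{p,q}$ holds on every compact complex manifold. This gives (K1).
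\end{proof}

From now on, $V$ carries the inner product of this proof. For an endomorphism $B$ of $V$, we denote by $B_k$ the component which maps each $V^q$ to $V^{q+k}$. The signs in Proposition \ref{total} give the following rule:
\begin{equation}\label{rule}
\text{if }\ h_M(Ba,b)=-h_M(a,Cb)\ \text{ for all }a,b,\quad\text{then }\ B_k^*=(-1)^{k+1}C_{-k}.
\end{equation}
By (\ref{skew}), it applies to $B=C=L$ and to $B=C=D$. We denote by $j$ the operator which equals $q-n/2$ on $V^q$. On endomorphisms we use the inner product $(B,C)=\tr(BC^*)$, for which the adjoint of $[B,\cdot\,]$ is $[B^*,\cdot\,]$.

\subsection{Dealing with (K2)}

\begin{proposition}\label{lef}
If $\omega^{0,2}$ is $\db$-exact, then (K2) holds.
\end{proposition}

The proof rests on the following rigidity property.

\begin{lemma}\label{matrix}
Let $A$ and $E$ be endomorphisms of a finite-dimensional Hermitian vector space. Assume that the eigenvalues of $A$ are real and that
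\begin{equation}\label{eqs}
[A,E]=2E,\qquad [A,A^*]+4[E,E^*]=2(A+A^*).
\end{equation}
Then $A=A^*$ and $[E,E^*]=A$.
\end{lemma}

\begin{proof}
Put $S=A-A^*$. Then
\[ [A,A^*]=-[A,S],\qquad [A^*,S]=[A,S],\qquad [A,E^*]=-2E^*+[S,E^*]. \]
Applying $[A,\cdot\,]$ to the second equation in (\ref{eqs}), we obtain
\[ -[A,[A,S]]+4[E,[S,E^*]]=-2[A,S]. \]
We take the inner product with $S$. On the right we get $2\tr([A,S]S)=0$, since $S^*=-S$. On the left we get
\[ -\|[A,S]\|^2-4\|[E^*,S]\|^2 . \]
Hence $[A,S]=0$, so $A$ is normal. Its eigenvalues are real, so $A=A^*$, and (\ref{eqs}) becomes $[E,E^*]=A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lef}]
If $\omega^{0,2}=\db u$, then $\omega-du$ has no $(0,2)$-part. Hence $L\G_q\subset\G_{q+1}$. Since $L$ commutes with $e^{iL}$, we get $L_k=0$ for $k\geq2$. By (\ref{rule}),
\[ L=L_{-1}+L_0+L_1,\qquad L_{-1}=L_1^*,\qquad L_0^*=-L_0 . \]
The operator $D$ preserves each $\G_q$, and $[D,L]=2L$. Hence
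\[ e^{iL}De^{-iL}=D-2iL \]
preserves each $V^{\leq q}$. This means that $D_k=2iL_k$ for $k\geq1$. By (\ref{rule}) again,
\[ D=-2iL_{-1}+D_0+2iL_1,\qquad D_0^*=-D_0 . \]
We now put
\[ E=2L_1,\qquad A=D_0-2iL_0,\qquad\text{so that}\qquad A^*=-D_0-2iL_0 . \]
Then
\begin{equation}\label{tri}
e^{iL}De^{-iL}=A-2iE^* .
\end{equation}
The right hand side is block triangular, with diagonal part $A$. So $A$ has the same eigenvalues as $D$, and these are real.

The components of degrees $1$ and $0$ of the equation $[D,L]=2L$ are
\[ [D_0-2iL_0,L_1]=2L_1,\qquad [D_0,L_0]+4i[L_1,L_{-1}]=2L_0 . \]
The first says that $[A,E]=2E$. Since $[A,A^*]=-4i[D_0,L_0]$ and $A+A^*=-4iL_0$, the second, multiplied by $-4i$, is the second equation in (\ref{eqs}). By Lemma \ref{matrix}, $D_0=0$ and $(A,E,E^*)$ is an $\mathfrak{sl}_2$-triple. Thus
\begin{equation}\label{cayley}
D=i(E-E^*),\qquad L=\tfrac12(E+E^*+iA),\qquad L^*=\tfrac12(E+E^*-iA).
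\end{equation}
It follows that $D=D^*$ and $[L,L^*]=\frac i2[A,E+E^*]=D$. So $(D,L,L^*)$ is an $\mathfrak{sl}_2$-triple as well. Since $H^k$ is its weight space of weight $k-n$, this proves (K2).
\end{proof}

\subsection{Dealing with (K3)}

\begin{proposition}\label{hodge}
If $\omega^{0,2}$ is $\db$-exact, then (K3) holds.
\end{proposition}

\begin{proof}
We keep the notation of the previous proof. Since $[j,E]=E$, $[j,E^*]=-E^*$ and $[j,A]=0$, the self-adjoint operator
\[ R=j-\tfrac12A \]
commutes with $A$, $E$ and $E^*$. By (\ref{cayley}), it commutes with $D$ and $L$. Complex conjugation exchanges $V^q$ and $V^{n-q}$ and commutes with $L$. So it anticommutes with $j$ and with $A=-2iL_0$, hence with $R$.

By (\ref{tri}), we have
\[ e^{iL}\big(R+\tfrac12D\big)e^{-iL}=j-iE^* . \]
This operator is diagonalizable, and it is block triangular with diagonal part $j$. So its eigenvalues are among the numbers $q-n/2$, and $V^{\leq q}$ is the sum of the eigenspaces with eigenvalue at most $q-n/2$. Therefore $\G_q$ is the sum of the eigenspaces of $R+D/2$ with eigenvalue at most $q-n/2$.

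For integers $p,q$, let $W^{p,q}\subset H^{p+q}$ be the subspace on which $R=(q-p)/2$. On it, $R+D/2=q-n/2$. What we have just shown reads
\[ H^k=\bigoplus_{p+q=k}W^{p,q},\qquad F^pH^k=\G_{k-p}\cap H^k=\bigoplus_{r\geq p}W^{r,k-r}. \]
Since $\ov{W^{p,q}}=W^{q,p}$, we get $W^{p,q}=H^{p,q}$. This is the Hodge decomposition. The class $[\omega]$ is real and lies in $F^1H^2$, so it lies in $H^{1,1}$.

Let $a$ be as in (K3). It is the lowest weight vector of an irreducible representation $W$ of $(D,L,L^*)$, of dimension $n-k+1$. On $W$ we have $R=(q-p)/2$. By (\ref{cayley}), $W$ is also an irreducible representation of $(A,E,E^*)$. By (\ref{tri}), the vector $b=e^{iL}a\in W$ is an eigenvector of $A-2iE^*$ with eigenvalue $k-n$. This eigenvalue is simple on $W$, and the lowest weight vector for $(A,E,E^*)$ is also an eigenvector for it. Hence $Ab=(k-n)b$, and
\[ jb=\tfrac12\big((q-p)+(k-n)\big)b=\big(q-\tfrac n2\big)b . \]
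So $b\in V^q$, and $(-1)^qh_M(b,b)>0$. By (\ref{skew}),
\[ h_M(b,b)=h_M(a,e^{2iL}a)=i^k(-1)^{k(k-1)/2}\,\frac{2^{n-k}}{(n-k)!}\int_Ma\wedge\bar a\wedge\omega^{n-k}. \]
Since $(-1)^qi^k=i^{p-q}$, this is (\ref{HR}).
\end{proof}

\subsection{Dealing with the $(0,2)$-part}

We return to an arbitrary taming form $\omega$.

\begin{lemma}\label{inj}
The map (\ref{conj}) is injective.
\end{lemma}

\begin{proof}
Let $\Omega$ be a holomorphic 2-form with $\ov\Omega=\db u$. By (K1), $\Omega$ is closed. Let $B$ and $C$ be the multiplications by $[\ov\Omega]$ and $[\Omega]$ on $V$. They commute with each other and with $L$.

The class $[\ov\Omega]$ is represented by the $(1,1)$-form $-\partial u$. Hence $B\G_q\subset\G_{q+1}$, while $C\G_q\subset\G_q$. So $B_k=0$ for $k\geq2$ and $C_k=0$ for $k\geq1$. By (\ref{skew}) and (\ref{rule}),
\[ B=B_0+B_1,\qquad C=-B_0^*+B_1^* . \]
The component of degree $0$ of the equation $[B,C]=0$ is
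\[ [B_1,B_1^*]=[B_0,B_0^*]. \]
We multiply by $j$ and take the trace. Since $\tr(j[B_k,B_k^*])=k\|B_k\|^2$, we get $B_1=0$. Then $B=B_0$ is normal. It is also nilpotent, so $B=0$.

Thus $\Omega$ is exact, and so is $e^{i\omega}\wedge\Omega$. Therefore $h_M(e^{i\omega}\wedge\Omega,e^{i\omega}\wedge\Omega)=0$. But this form is a section of $U^0$, where $h$ is positive definite. Hence $\Omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first two assertions are Proposition \ref{total} and Lemma \ref{inj}. If (i) holds, then (\ref{conj}) is bijective, and we choose $\Omega$ with $[\ov\Omega]=[\omega^{0,2}]$. The form $\omega-\Omega-\ov\Omega$ is closed and has the same $(1,1)$-part as $\omega$, so it is a taming form as in (ii). Propositions \ref{lef} and \ref{hodge}, applied to this form, show that (ii) implies (iii). Finally, (iii) implies (iv) and (iv) implies (i) by \cite{DGMS}, as recalled before the theorem.
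\end{proof}

\subsection{Two complex structures}
\label{two}

We now prove Proposition \ref{swap}, applying the constructions above to $I=I_+$.

By (\ref{adj}), $\omega$ vanishes on $T^{0,1}_+\times T^{0,1}_-$ and on $T^{1,0}_+\times T^{1,0}_-$. So $P=T^{0,1}_-$, and $\omega$ maps the splitting $P\oplus T^{1,0}_+$ to the splitting
\[ T^*_\C M=T^{*1,0}_+\oplus T^{*0,1}_- . \]
Let $\mathcal{A}^{r,s}$ be the space of sections of $\Lambda^rT^{*1,0}_+\otimes\Lambda^sT^{*0,1}_-$. Since both complex structures are integrable, $d=d'+d''$, with $d'$ and $d''$ of bidegrees $(1,0)$ and $(0,1)$. The filtration by $r$ is the Hodge filtration of $I_+$, and the filtration by $s$ is the conjugate Hodge filtration of $I_-$. Hence, in bidegree $(r,s)$, the cohomology of $d''$ has dimension $h^{r,s}(I_+)$ and that of $d'$ has dimension $h^{s,r}(I_-)$.

We claim that $d$ raises each of the indices $s$, $r$ and $r+s$ of $U^{r,s}$ by at most one. For $s$ we have seen this already. For the other two, we use (\ref{gauge}) and count ranks, as in Lemma \ref{fock}. This shows that $\bigoplus_{r\leq m}U^{r,s}$ is $e^{i\omega}$ times the bundle of forms whose holomorphic degree with respect to $I_-$ is at most $m$. It also shows that $\bigoplus_{r+s\leq m}U^{r,s}$ is $e^{i\omega}$ times the bundle of forms of degree at most $m$. The claim follows.

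By (\ref{stokes}), $d$ also lowers each of these indices by at most one. Moreover, it changes the parity of $r+s$. Hence it only has components of bidegrees $(0,\pm1)$ and $(\pm1,0)$. The first two are $\delta_\pm$. We denote the other two by $\epsilon_\pm$. Then $\delta_0=\epsilon_++\epsilon_-$, $\epsilon_\pm^2=0$ and $\epsilon_+^*=-\epsilon_-$, so (\ref{lap}) gives
\[ \Delta=4(\delta_+\delta_+^*+\delta_+^*\delta_+)=4(\epsilon_+\epsilon_+^*+\epsilon_+^*\epsilon_+). \]
Thus the harmonic sections of $U^{r,s}$ compute the cohomology of both $\delta_+$ and $\epsilon_+$ in bidegree $(r,s)$.

Finally, send a section $a$ of $U^{r,s}$ to the component of degree $r+s$ of $e^{-i\omega}\wedge a$. By (\ref{gauge}), this is an isomorphism onto $\mathcal{A}^{r,s}$. Comparing the components of degree $r+s+1$ in $e^{-i\omega}\wedge da=d(e^{-i\omega}\wedge a)$, we see that it turns $\epsilon_+$ into $d'$ and $\delta_+$ into $d''$. Hence $h^{r,s}(I_+)=h^{s,r}(I_-)$. \qed

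\subsection{Some further remarks}

\begin{remark}
The interplay between $D$ and $L$ also extends Gromov's vanishing theorem \cite{Gr} from K\"ahler manifolds to tamed ones, with no condition on the Hodge numbers. Assume that the pull-back of $\omega$ to the universal cover is $d\eta$ with $\eta$ bounded. This is automatic if $M$ has a Riemannian metric of negative sectional curvature \cite{Gr}.

The identity (\ref{lap}) is local and the cover is complete. So the reduced $L^2$-cohomology $V$ of the cover splits as in Subsection \ref{dealK1}, with $V^{\leq q}=e^{iL}\G_q$, and (\ref{rule}) holds. Now $L=0$ on $V$, because $\omega\wedge a=d(\eta\wedge a)$ for closed $a$. Hence $D$ preserves each $V^{\leq q}$, and by (\ref{rule}) it is skew-adjoint. Since it acts by the real number $k-n$ in degree $k$, the $L^2$-Betti numbers of $M$ vanish outside the middle degree. In particular, $(-1)^n\chi(M)\geq0$.
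\end{remark}

\begin{remark}\label{open}
Two steps separate our results from a full answer to the question of Streets and Tian.

First, we do not know whether $h^{2,0}<h^{0,2}$ can occur on a tamed manifold. If $\omega^{0,2}$ is not $\db$-exact, then $L$ has components $L_{\pm2}$. By (\ref{rule}), they enter the equations with the sign opposite to that of $L_{\pm1}$, and Lemma \ref{matrix} no longer applies.

Second, when $h^{2,0}=h^{0,2}$, Theorem \ref{main} provides a $(1,1)$-class which behaves like a K\"ahler class in cohomology, but it does not provide a K\"ahler form. We obtain one only in the situation of Theorem \ref{limit}. In particular, it remains open whether every compact generalized K\"ahler manifold of symplectic type is K\"ahler.
\end{remark}

\end{document}
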